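\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{{\cal G}}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Asymptotic freedom of projectable Ho\v rava gravity with matter:\\
an analytic flow from ultraviolet to infrared}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-loop renormalization group flow of marginal couplings in $(3+1)$-dimensional projectable Ho\v rava gravity coupled to self-interacting Lifshitz bosons. We construct a matter sector for which the coupled theory has an asymptotically free fixed point at every value $\lambda>1$ of the kinetic coupling, with any number of copies of this sector. For many copies the trajectories are found in closed form. They lead from any such fixed point to any prescribed neighborhood of the general relativistic value $\lambda=1$, and the gravitational coupling is monotonic along them.
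\end{abstract}

\maketitle

{\bf Introduction} -- Ho\v rava gravity (HG) \cite{Horava} gives up Lorentz invariance in favor of the scaling $t\mapsto b^{-3}t$, $x^i\mapsto b^{-1}x^i$ at high energies. Its projectable version is perturbatively renormalizable \cite{Ren1,Ren2}, and the one-loop $\beta$-functions of its marginal couplings are known \cite{Towards,Beta}. A basic test is whether an asymptotically free ultraviolet (UV) fixed point can be joined to the region $0<\lambda-1\ll1$, where the kinetic term is close to that of general relativity.

Barvinsky, Kurov and Sibiryakov \cite{BKS} found such renormalization group (RG) trajectories in pure gravity by numerical integration. They start at $\lambda=\infty$ and pass near a second fixed point which is not asymptotically free. The gravitational coupling peaks there and then drops, typically to $10^{-13}$ at $\lambda\approx1.01$. The subsequent scan \cite{Long} of fixed points with finite potential couplings found none at finite $\lambda>1$, and no other family of connecting trajectories.

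These results do not include matter, which acts against asymptotic freedom. With many free Lifshitz scalars the only Gaussian fixed point lies at $\lambda=1/3$, and a Landau pole separates it from the region of positive Newton coupling \cite{DSS,DGS}. An upper bound on the number of scalars was therefore anticipated in \cite{DSS}. To our knowledge, no asymptotically free trajectory with $\lambda>1$ has been exhibited in the presence of matter.

In this Letter we construct such trajectories analytically. We couple HG to $n$ copies of a bosonic sector labeled by a fixed, sufficiently large integer $M$, and prove the following for the full one-loop flow, graviton loops included.

(i) For every $n\geq1$ and every $\lambda_\infty>1$ there is an asymptotically free trajectory with $\lambda\to\lambda_\infty$ in the UV. The ratios of the gravitational potential couplings have finite limits, and all modes are stable at high momenta.

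(ii) For every $\lambda_{\rm IR}\in(1,\lambda_\infty)$ and all large enough $n$, this trajectory extends into the infrared (IR) down to $\lambda=\lambda_{\rm IR}$ at weak coupling. It is given by Eqs.~(\ref{sol}), (\ref{Gsol}) up to $O(1/n)$ corrections. Both $\lambda$ and the gravitational coupling are monotonic on it.

The mechanism is a growth of the matter speeds as $(\log k_*)^p$ with $p>1$, where $k_*$ is the sliding momentum scale. This makes the screening of the Newton coupling finite and avoids the Landau pole. Speeds growing as a power of the logarithm were found in flat-space Lifshitz models, including a cubic one, in \cite{IRS}. The use of many fields to control graviton loops goes back to \cite{Tomboulis} and was applied to HG in \cite{DSS}.

The matter sector is designed for the purpose and is not realistic, and we make no new claim about pure gravity. As in \cite{BKS}, we work at one loop and drop relevant operators. In particular, we do not address the low-energy instability of the scalar graviton \cite{BPS,MRS}.

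{\bf Projectable Ho\v rava gravity with matter} -- With unit lapse, shift $N^i$, spatial metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$, the marginal gravitational action is
\begin{align}
S_g&=\frac1{2G}\int\di t\,\di^3x\sqrt\gamma\,
\big(K_{ij}K^{ij}-\lambda K^2-{\cal V}\big),\\
{\cal V}&=\nu_1R^3+\nu_2RR_{ij}R^{ij}+\nu_3R^i_jR^j_kR^k_i\notag\\
&\quad+\nu_4\nabla_iR\nabla^iR+\nu_5\nabla_iR_{jk}\nabla^iR^{jk}.
\end{align}
We use the variables
\be
\G=\frac{G}{\sqrt{\nu_5}},\quad
v_a=\frac{\nu_a}{\nu_5}\ \ (a=1,\dots,4),\quad
\varrho=\frac{3(\lambda-1)}{3\lambda-1}.
\ee
The tensor and scalar gravitons have $\omega^2=\nu_5k^6$ and $\omega^2=u_s^2\nu_5k^6$, where $u_s^2=\varrho(1+8v_4/3)$. We stay in the unitary and stable domain $G,\nu_5,u_s^2>0$, $\lambda>1$, where $0<\varrho<1$.

Each copy of the matter sector consists of three species $A=1,2,3$ of canonical pairs $(\chi_A,\theta_A)$. These are spatial scalars with scaling dimensions $[\chi]=2$, $[\theta]=1$. Their flavor structure is quaternionic:
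\be
\chi_1^I\in{\rm Im}\,\mathbb H,\quad \chi_2^J\in\mathbb H,\quad
\chi_3^{IJ}\in\mathbb H,\quad I,J=1,\dots,M,
\ee
and likewise for $\theta_A$. The numbers of real components are ${\cal N}_A=(3M,4M,4M^2)$.

For each copy we impose an $O(M)\times O(M)$ symmetry acting on $I$ and $J$, together with the transformations $\chi_1\mapsto u\chi_1\bar u$, $\chi_{2,3}\mapsto u\chi_{2,3}\bar w$ by unit quaternions $u,w$. They act on $\theta_A$ in the same way. There are no linear invariants, and the bilinear ones are the scalar products within a species. The reflections in the two $O(M)$ groups force a cubic invariant to contain each species once. Then it is unique,
\be
\{x_1x_2x_3\}=\sum_{I,J}{\rm Re}\,\big(x_1^Ix_2^J\bar x_3^{IJ}\big)
\equiv d_{abc}\,x_1^ax_2^bx_3^c .
\ee
We also impose constant shifts of $\theta_A$, parity, time reversal (under which $\theta_A$ is odd) and permutations of the copies.

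Since $\chi$ and $\nabla\theta$ both have dimension 2, a marginal operator contains at most three matter fields. Hence different copies do not interact directly. The most general marginal action of one copy is
\be
S_m=\int\di t\,\di^3x\sqrt\gamma\,
\Big[\sum_A\chi_A(\dot\theta_A-N^i\partial_i\theta_A)-{\cal H}\Big],
\ee
\begin{align}
{\cal H}&=\sum_A\frac{a_A}2\Big[(\Delta\theta_A)^2
+(\alpha_AR^{ij}+\zeta_AR\gamma^{ij})\nabla_i\theta_A\nabla_j\theta_A\Big]\notag\\
&+\sum_A\frac{b_A}2\Big[(\nabla\chi_A)^2+\xi_AR\chi_A^2\Big]
+f\{\chi_1\chi_2\chi_3\}\notag\\
&+e_1\{\chi_1\nabla_i\theta_2\nabla^i\theta_3\}
+e_2\{\nabla_i\theta_1\chi_2\nabla^i\theta_3\}\notag\\
&+e_3\{\nabla_i\theta_1\nabla^i\theta_2\chi_3\}.
\end{align}
For $a_A,b_A>0$ the free Hamiltonian is positive and $\omega=c_Ak^3$, with speeds $c_A=\sqrt{a_Ab_A}$. The cubic terms are treated perturbatively, like those in ${\cal V}$.

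The Euclidean propagators $\langle\chi\chi\rangle$, $\langle\theta\theta\rangle$, $\langle\chi\theta\rangle$ equal $ak^4$, $bk^2$, $\pm\omega$ divided by $\omega^2+c^2k^6$. They are regular in the sense of \cite{Ren1}. In the regular background gauges the counterterms are therefore local and covariant \cite{Ren1,Ren2}, and they have the form of $S_g+S_m$.

The rescaling $\chi_A\mapsto s_A\chi_A$, $\theta_A\mapsto\theta_A/s_A$ is redundant. We use its invariants
\begin{gather}
g=\frac{f^2c_3}{b_1b_2b_3},\qquad r_A=\frac{c_A}{c_3},\qquad
\hat e_A=\frac{e_Ab_Bb_C}{f\,c_Bc_C},\notag\\
\eps=\frac{\sqrt{\nu_5}}{c_3},\qquad \kappa=\frac{n\,\G}{g\,\eps}.
\label{vars}
\end{gather}
Here and below $(A,B,C)$ is a permutation of $(1,2,3)$. We write $X=(r_1,r_2,\alpha_A,\zeta_A,\xi_A,\hat e_A)$ and parameterize the flow by $\di\tau=g\,\di\log k_*$.

{\bf $\boldsymbol\beta$-functions} -- One-loop diagrams fall into three classes: matter loops with external matter legs, matter loops with only gravitational legs, and loops containing gravitons or ghosts. We compute what is needed of the first two and bound the third. A term $C\log(\Lambda/k_*)$ added to a coupling contributes $-C$ to its $\beta$-function.

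{\it Matter couplings} -- The first class gives
\be
\frac{\di X}{\di\tau}=\beta_X(X),\quad
\frac{\di\log c_3}{\di\tau}=\Gamma(X),\quad
\frac{\di\log g}{\di\tau}=-{\cal B}(X),
\ee
with functions that are smooth for $r_A>0$. We need them only at $e_A=\alpha_A=0$. There the cubic vertex contains no $\theta$, so no matter loop has an external $\theta$ leg. Consequently $a_A,\alpha_A,\zeta_A,e_A$ and the term $\chi\dot\theta$ are not renormalized.

To evaluate the flavor factors, let $L_a$ ($a=1,2,3$) be the real antisymmetric $4\times4$ matrices of left multiplication by the imaginary units. For $M=1$ we have $d_{abc}=(L_a)_{cb}$, and
\be
{\rm tr}\,L_a^TL_b=4\delta_{ab},\quad
\sum_aL_a^TL_a=3,\quad
\sum_bL_bL_a^TL_b=-L_a .
\ee
The $O(M)$ indices add a factor $M$ to the self-energies of species 1 and 2 and nothing to the other diagrams. The self-energies thus carry the factors $D_A=(4M,3M,3)$, and the triangle carries the factor $-1$:
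\be
d_{ab'c'}\,d_{a'bc'}\,d_{a'b'c}=-d_{abc}.
\label{tri}
\ee

Consider a mode of frequency $\Omega$ on which $-\Delta+\xi R$ has eigenvalue $Q$. Its propagator is $\langle\chi\chi\rangle=\Omega^2/[bQ(\omega^2+\Omega^2)]$. After the frequency integration, a pair of such modes adds to the inverse propagator of a static field $\chi_A$ the amount
\be
-\frac{f^2D_A}{b_Bb_C}\,
\frac{\Omega_B\Omega_C}{2Q_BQ_C(\Omega_B+\Omega_C)} .
\label{bubble}
\ee

In flat space the two momenta are $k_{B,C}=|{\bf k}\pm{\bf q}/2|$, where ${\bf q}$ is external. Let $x$ be the cosine of the angle between ${\bf k}$ and ${\bf q}$, and $\delta=(c_B-c_C)/(c_B+c_C)$. At large $k$,
\begin{align}
&\frac{(c_B+c_C)\,k\,k_Bk_C}{c_Bk_B^3+c_Ck_C^3}
=1-\frac{3\delta xq}{2k}\notag\\
&\qquad+\frac{q^2}{8k^2}\big(18\delta^2x^2-7x^2-1\big)+\dots
\end{align}
The angular average is $1+\sigma_Aq^2/k^2+\dots$, with
\be
\sigma_A=\frac{9\delta^2-5}{12}
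=\frac{r_B^2-7r_Br_C+r_C^2}{3(r_B+r_C)^2}.
\ee
The $q^2$ term diverges logarithmically and yields
\be
\frac{\di\log b_A}{\di\tau}={\cal K}_A\sigma_A,\qquad
{\cal K}_A=\frac{D_A\,r_Br_C}{4\pi^2(r_B+r_C)} .
\label{bb}
\ee
Thus $b_A$ grows in the UV when the other two speeds are sufficiently different from each other.

The counterterm $R\chi^2$ can be read off for constant $\chi$ on the unit three-sphere, where $R=6$. The eigenvalues of $-\Delta$ are $j^2-1$, with multiplicity $j^2$. Hence $Q=j^2+m$ and $\Omega^2=c^2j^6(1+\mu/j^2+\dots)$, where
\be
m_A=6\xi_A-1,\qquad \mu_A=6\xi_A+6\zeta_A-3 .
\ee
The momentum integral becomes $\sum_jj^2/2\pi^2$. On expanding (\ref{bubble}), the correction $\sigma_Aq^2/k^2$ is replaced by $Y_A/j^2$, with
\be
Y_A=-m_B-m_C+\frac{r_C\mu_B+r_B\mu_C}{2(r_B+r_C)} .
\ee
This renormalizes $6b_A\xi_A$, so
\be
6\,\frac{\di\xi_A}{\di\tau}={\cal K}_A\,(Y_A-6\xi_A\sigma_A).
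\label{bxi}
\ee

The third-order term of $\frac12{\rm Tr}\log$ for constant $\chi_A$ is $-f^3\{\chi_1\chi_2\chi_3\}$ times the integral of the product of three propagators. The minus sign comes from (\ref{tri}). Using
\be
\int\frac{\di\omega}{2\pi}\prod_A\frac{\Omega_A^2}{\omega^2+\Omega_A^2}
=\frac{\Omega_1\Omega_2\Omega_3(\Omega_1+\Omega_2+\Omega_3)}
{2\prod_{A<B}(\Omega_A+\Omega_B)},
\ee
we obtain
\be
\frac{\di\log f}{\di\tau}=\frac{W}{4\pi^2},\quad
W=\frac{r_1r_2(1+r_1+r_2)}{(1+r_1)(1+r_2)(r_1+r_2)} .
\label{bf}
\ee

{\it Gravitational couplings} -- The kinetic counterterms are fixed by a homogeneous metric $\gamma_{ij}(t)$. Each mode of $\theta$ is then an oscillator with momentum $\sqrt\gamma\chi$, mass $m=\sqrt\gamma/(bk^2)$ and frequency $\Omega=ck^3$. Second-order adiabatic perturbation theory adds to the Lagrangian
\be
\frac{|\langle2|\partial_t|0\rangle|^2}{2\Omega}
=\frac{(\partial_t\log m\Omega)^2}{16\,\Omega}
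=\frac{(K-K_{ij}\hat k^i\hat k^j)^2}{16\,ck^3}.
\ee
The angular average of the last numerator is $\frac2{15}(K_{ij}K^{ij}+3K^2)$. Summing over modes, species and copies,
\be
\frac{\di(1/G)}{\di\log k_*}=-\frac{nh}{c_3},\qquad
\frac{\di(\lambda/G)}{\di\log k_*}=\frac{3nh}{c_3},
\label{kin}
\ee
where
\be
h=\sum_A\frac{{\cal N}_A}{120\pi^2r_A}>0 .
\ee
If these terms dominate, $G$ stays positive only when $\int\di\log k_*/c_3$ converges. This fails for free fields, and it is the reason for requiring $p>1$.

The potential counterterms come from the vacuum energy in a static metric. They have the form
\be
\frac{\di(\nu_a/G)}{\di\log k_*}=n\,c_3F_a(X),\qquad a=1,\dots,5 .
\label{pot}
\ee
A real component of species $A$ contributes to $F_a$ the factor $r_A$ times a polynomial in $\alpha_A,\zeta_A,\xi_A$. When these three couplings vanish, its vacuum energy is $\frac c2{\rm Tr}(-\Delta)^{3/2}$. The logarithmic part of this trace is
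\be
\frac{3c}{32\pi^2}\log\frac\Lambda{k_*}\int\di^3x\sqrt\gamma\;{\sf a}_3 .
\ee
Here ${\sf a}_3$ is the coefficient of $s^3(4\pi s)^{-3/2}$ in the heat kernel of $\Delta$. Up to total derivatives \cite{Gilkey,DSS},
\begin{align}
-840\,{\sf a}_3&=\tfrac32R^3-8RR_{ij}R^{ij}+\tfrac{14}3R^i_jR^j_kR^k_i\notag\\
&\quad+\tfrac52\nabla_iR\nabla^iR+\nabla_iR_{jk}\nabla^iR^{jk}.
\end{align}
A minimally coupled component therefore contributes to $(F_1,\dots,F_5)$ the amount
\be
\frac{r_A}{4480\pi^2}\,\big(\tfrac32,\,-8,\,\tfrac{14}3,\,\tfrac52,\,1\big),
\label{Fmin}
\ee
in agreement with \cite{DSS}.

{\it Graviton loops} -- We show that the remaining diagrams contribute $\G$ times a function of $(X,\lambda,v_a,\eps)$ to the $\beta$-function of each of $X$, $\lambda$, $v_a$, $\log g$, $\log\kappa$ and $\log\eps$. This function is independent of $n$ and smooth in the stable domain, {\it including} $\eps=0$.

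Choose the time unit so that $\nu_5=1$. Take a regular background gauge \cite{Ren1,Beta} in which the gauge modes have the tensor speed. Loops made only of gravitons and ghosts are those of pure gravity. They have the stated form and do not involve $\eps$.

For mixed loops, use $\sqrt\gamma\chi$ as the variable conjugate to $\theta$, so that no matter vertex contains a time derivative. Normalize the fields by $a_A=b_A=r_A/\eps$. Then ${\cal H}$ is $1/\eps$ times an $\eps$-independent expression. By covariance it suffices to consider a static background metric with zero shift.

A mixed loop consists of alternating matter and gravitational segments, where a matter segment may be a single vertex. Every vertex involving matter is at least quadratic in the matter fields, so each matter segment carries at least two external matter legs. Each leg has dimension at least 2. A loop with two matter segments has dimension at least 8 and converges. Thus a divergent mixed loop has one segment of each kind. It contains no cubic coupling if it has two matter legs, and one if it has three.

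The gravitational segment is proportional to $\G$, independent of $\eps$, and falls off as $\omega^{-2}$ at large loop frequency. A matter segment with $l$ propagators has $l+1$ vertices, each at most $O(1/\eps)$. Its propagators and their spatial-momentum derivatives are $O(\eps)$ uniformly in $\omega$. The counterterms in ${\cal H}$ are therefore $O(\G/\eps)$, which is $O(\G)$ relative to the tree level. For the term $\chi\dot\theta$ we route the external frequency through the matter segment. Differentiating with respect to it costs a further factor $\eps$, so this counterterm is also $O(\G)$.

Finally, the frequency integrals are rational in the speeds, with only speeds and their pairwise sums in the denominators. A function of this kind that is bounded as $\eps\to0$ is smooth there. This proves the claim.

Combining these results, and using $\G/g=\kappa\eps/n$, we arrive at
\begin{subequations}\label{flow}
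\begin{align}
\di X/\di\tau&=\beta_X+\dots,\\
\di v_a/\di\tau&=\kappa(F_a-F_5v_a)+\dots,\\
\di\log\kappa/\di\tau&=\Gamma+{\cal B}-\kappa F_5+\dots,\\
\di\log\eps/\di\tau&=\tfrac12\kappa(F_5+h\eps^2)-\Gamma+\dots,\\
\di\lambda/\di\tau&=\kappa h\eps^2(\lambda+3)+\dots,\\
\di\log g/\di\tau&=-{\cal B}+\dots
\end{align}
\end{subequations}
In each equation the dots stand for $\kappa\eps/n$ times a smooth function. No right-hand side depends on $g$.

{\bf Fixed points} -- We first solve $\beta_X=0$ at $e_A=\alpha_A=0$. Since $c_A\propto\sqrt{b_A}$, the speed ratios are stationary when
\be
{\cal K}_1\sigma_1={\cal K}_2\sigma_2={\cal K}_3\sigma_3 .
\label{speeds}
\ee
The factors ${\cal K}_{1,2}$ are proportional to $M$, whereas ${\cal K}_3$ is not. At $M=\infty$ the equations reduce to $\sigma_1=\sigma_2=0$, which means that $r_1$ and $r_2$ are roots of $r^2-7r+1$. We take
\be
r_1=\frac{7+3\sqrt5}2,\qquad r_2=\frac{7-3\sqrt5}2 .
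\ee
The roots are simple. By the implicit function theorem, (\ref{speeds}) has a solution within $O(1/M)$ of these values for all large $M$.

With $r_1+r_2=7$ and $r_1r_2=1$ we find $\sigma_3=40/147$, ${\cal K}_3=3/(28\pi^2)$ and $W=8/63$. Equations (\ref{vars}), (\ref{bb}) and (\ref{bf}) then give, up to $O(1/M)$,
\be
\Gamma=\frac{{\cal K}_3\sigma_3}2=\frac{45}{3087\pi^2},\quad
{\cal B}=5\Gamma-\frac{W}{2\pi^2}=\frac{29}{3087\pi^2}.
\ee
So $g$ is asymptotically free, and the speeds grow as $(\log k_*)^p$ with
\be
p=\frac{\Gamma}{\cal B}=\frac{45}{29}+O(1/M)>1 .
\label{p}
\ee
The negative sign in (\ref{tri}) is essential here. It makes $f$ grow and lowers ${\cal B}$ below $\Gamma$.

It remains to solve $Y_A=6\xi_A\sigma_A$. The $\zeta_A$ do not run at this order and may be chosen freely. We set $\xi_3=\zeta_3=0$ and $\mu_1=0$. This leaves three linear equations for $m_1,m_2,\mu_2$. At $M=\infty$ their determinant is, up to a sign,
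\be
\frac12\left(\frac{r_1}{r_1+r_2}-\frac1{1+r_2}\right)\neq0 .
\ee
They therefore have a solution that stays bounded at large $M$. We denote the resulting zero of $\beta_X$ by $X^*$.

At $X^*$ the third species is minimally coupled. It has $4M^2$ components, while the other two have $O(M)$ components with bounded couplings. By (\ref{Fmin}), up to relative corrections $O(1/M)$,
\be
F_5=\frac{M^2}{1120\pi^2},\qquad h=\frac{M^2}{30\pi^2},
\ee
and the ratios $F_a/F_5$ take the values $v_a$ listed in Table~\ref{tab}. We now fix $M$ large enough that $\Gamma>{\cal B}>0$, $F_5>0$ and $9/4<F_4/F_5<3$. From here on $\Gamma,{\cal B},F_a,h$ are evaluated at $X^*$.

The system (\ref{flow}) then has the line of fixed points
\be
X=X^*,\quad v_a=\frac{F_a}{F_5},\quad
\kappa=\frac{\Gamma+{\cal B}}{F_5},\quad \eps=g=0,
\label{fp}
\ee
with arbitrary $\lambda=\lambda_\infty>1$. Graviton loops do not shift these points, because they are proportional to $\eps$. Both gravitons are stable there, since $7\varrho<u_s^2<9\varrho$.

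\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\lambda$&$v_1$&$v_2$&$v_3$&$v_4$&$u_s^2$&$p$\\
\hline\hline
any $\lambda_\infty>1$&$3/2$&$-8$&$14/3$&$5/2$&$23\varrho/3$&$45/29$\\
\hline
\end{tabular}
\caption{The fixed points (\ref{fp}), up to $O(1/M)$ corrections.}
\label{tab}
\end{table}

{\bf RG flow} -- We first solve (\ref{flow}) without the dotted terms and then restore them.

{\it The flow at $n=\infty$} -- Keep $X$, $v_a$ and $\kappa$ at the values (\ref{fp}). Direct substitution shows that the remaining equations are solved by
\be
\begin{gathered}
\lambda+3=\frac{\lambda_\infty+3}{1+z},\qquad
\kappa h\eps^2=(\Gamma-{\cal B})\frac z{1+z},\\
g=\frac1{{\cal B}\ell},\qquad
z=e^{-(\Gamma-{\cal B})\tau}=\Big(\frac{\ell_0}{\ell}\Big)^{p-1}.
\end{gathered}
\label{sol}
\ee
Here $\ell=\log(k_*/k_0)$, and $k_0$ and $\ell_0>0$ are integration constants. As the scale is lowered, $\lambda$ decreases from $\lambda_\infty$. It passes through $\lambda_{\rm IR}$ at $z=(\lambda_\infty-\lambda_{\rm IR})/(\lambda_{\rm IR}+3)$.

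{\it In the UV} -- Let $Z=(X,v_a,\log\kappa,\lambda)$, and denote the solution (\ref{sol}) by $(\bar Z,\bar\eps)$. It approaches the fixed point with $\bar\eps=O(e^{-\eta\tau})$, where $\eta=(\Gamma-{\cal B})/2>0$. For the deviation $y=(Z-\bar Z,\log(\eps/\bar\eps))$ the full equations read
\be
\frac{\di y}{\di\tau}=Jy+{\cal R}(\tau,y),
\ee
where $J$ is the constant stability matrix. By the smoothness established above, for small $y$ and large $\tau$,
\be
|{\cal R}(\tau,0)|\leq\frac{C}{n}e^{-\eta\tau},\qquad
|\partial_y{\cal R}|\leq C\big(|y|+e^{-\eta\tau}\big),
\label{bounds}
\ee
with $C$ independent of $n$.

We apply the Lyapunov--Perron method \cite{CL}, which requires no knowledge of the spectrum of $J$. Choose $0<\eta'<\eta$ such that no eigenvalue of $J$ has real part $-\eta'$. Let $\Pi_-$ and $\Pi_+$ be the spectral projectors on the eigenvalues with real parts below and above $-\eta'$. Consider the equation
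\begin{align}
y(\tau)&=\int_{\tau_1}^\tau\di\tau'\,e^{J(\tau-\tau')}\Pi_-
{\cal R}(\tau',y(\tau'))\notag\\
&\quad-\int_\tau^\infty\di\tau'\,e^{J(\tau-\tau')}\Pi_+
{\cal R}(\tau',y(\tau'))
\label{perron}
\end{align}
in the norm $\|y\|=\sup_{\tau\geq\tau_1}e^{\eta'(\tau-\tau_1)}|y(\tau)|$.

The linear integral operator in (\ref{perron}) has a norm $C'$ independent of $\tau_1$. Take the ball $\|y\|\leq2CC'e^{-\eta\tau_1}/n$. By (\ref{bounds}), the right-hand side of (\ref{perron}) has Lipschitz constant at most $CC'(1+2CC')e^{-\eta\tau_1}$ on this ball. For large $\tau_1$ the constant is below $1/2$ for all $n\geq1$, and the ball is mapped into itself. The resulting fixed point of the map solves the full one-loop equations and obeys
\be
|y(\tau)|\leq{\rm const}\cdot e^{-\eta'\tau}/n,\qquad\tau\geq\tau_1 .
\label{est}
\ee

On this solution $\eps>0$, so gravity is interacting at every finite scale. Also $\di\log g/\di\tau=-{\cal B}+O(e^{-\eta'\tau})$. It follows that $\tau\to\infty$ corresponds to $k_*\to\infty$, and
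\be
g\simeq\frac1{{\cal B}\ell},\qquad
\frac{n\G}{\eps}=\kappa g\propto\frac1\ell,\qquad
\G\propto\ell^{-(p+1)/2}.
\ee
The middle quantity is the relative size of a matter loop in the graviton propagator. All three couplings vanish in the UV, which proves (i). By taking $\lambda_\infty$ near 1, one can keep $\lambda-1$ as small as desired at all high scales, even for $n=1$.

{\it From $\lambda_\infty$ to $\lambda\approx1$} -- Choose $\tau_0$ such that $1<\bar\lambda(\tau_0)<\lambda_{\rm IR}$. On the finite interval between $\tau_0$ and $\tau_1$ the solution (\ref{sol}) lies in a compact part of the stable domain. There the dotted terms in (\ref{flow}) are $O(1/n)$, and so is $y(\tau_1)$. By Gronwall's inequality, for large $n$ the full solution extends down to $\tau_0$, with $y=O(1/n)$ uniformly for $\tau\geq\tau_0$. In particular, it reaches $\lambda_{\rm IR}$.

The normalization of $g$ drops out of (\ref{flow}). By increasing $\ell_0$ we can therefore make $g$, $\kappa g$ and $\G$ as small as we wish on the whole trajectory.

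The matter contribution to $\di\lambda/\di\tau$ is positive. The graviton contribution is that of pure gravity \cite{Towards,BKS},
\be
\beta_\varrho=3\G(1-\varrho)\,
\frac{2u_s^2+u_s\varrho(4-5\varrho)-3\varrho^2}{40\pi^2u_s(1+u_s)\varrho}.
\ee
For large $n$ we have $7\varrho<u_s^2<9\varrho$ throughout, so the numerator exceeds $14\varrho-3\varrho-3\varrho>0$. Since $\varrho$ increases with $\lambda$, the coupling $\lambda$ is monotonic.

{\bf The behaviour of $\boldsymbol{\cal G}$} -- From $\G=g\kappa\eps/n$ and (\ref{flow}),
\be
\frac{\di\log\G}{\di\tau}=\frac\kappa2\,(h\eps^2-F_5)+O(1/n)
<-{\cal B}+O(1/n).
\ee
Here we used that $\kappa h\eps^2<\Gamma-{\cal B}$ and $\kappa F_5=\Gamma+{\cal B}$ on (\ref{sol}). So for large $n$ the coupling $\G$ decreases monotonically towards the UV. This completes the proof of (ii).

Explicitly, up to relative corrections $O(1/n)$,
\be
\G=\frac1{n\ell}
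\left[\frac{p^2-1}{F_5h}\cdot
\frac{\lambda_\infty-\lambda}{\lambda_\infty+3}\right]^{1/2}.
\label{Gsol}
\ee
For $M\to\infty$ the solution (\ref{sol}) becomes
\be
\G\propto(\lambda_\infty-\lambda)^{37/16}\,(\lambda+3)^{-29/16}.
\ee
In contrast to the flow of \cite{BKS}, the gravitational coupling is largest at the IR end. There is no intermediate peak that forces its IR value to be small.

The number of matter fields can be arbitrarily large, so the bound anticipated for free scalars in \cite{DSS} does not extend to interacting matter. The value of $n$ needed in (ii) depends on $\lambda_{\rm IR}$, because graviton loops contain inverse powers of $\lambda-1$. We do not control the strict limit $\lambda\to1^+$ at fixed $n$. It remains open whether the same mechanism can accommodate fermions and gauge fields, and how the relevant operators modify the end of the flow.

\end{document}
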